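\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\ddb}{\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Astheno-K\"ahler and Pluriclosed Affine Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be a compact connected manifold of dimension $n\ge2$, without
boundary, with a flat torsion-free connection $D$. The affine charts
of $D$ continue to a \emph{developing map} $\dev\colon\tilde M\to
V=\re^n$, which is equivariant for an affine action of
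$\Gamma=\pi_1(M)$. We write $L(\gamma)$ for the linear part of
$\gamma\in\Gamma$. The affine manifold $M$ is \emph{complete} if
$\dev$ is a diffeomorphism, and \emph{special} if it has a parallel
volume form $\nu$.

Two conjectures have guided the subject. Markus conjectured that an
orientable $M$ is complete if and only if it is special, and
Auslander that $\Gamma$ is virtually solvable when $M$ is complete.
Most results on them restrict either the dimension or the holonomy.
Examples are the theorems of Fried-Goldman-Hirsch \cite{fgh} on
nilpotent holonomy, of Carri\`ere \cite{carriere} on Lorentzian
holonomy, of Abels-Margulis-Soifer \cite{ams} in dimension at most
six, and of Diaf-Galiay-Hanounah \cite{dgh} on quotients of domains
with solvable or rank one holonomy.

A theorem of Cheng-Yau \cite{cheng-yau} is of a different kind. A
Riemannian metric $g$ on $M$ determines a Hermitian form
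$\omega=g_{ij}\,dz^i\otimes d\bar z^j$ on the complex manifold $TM$,
and $\omega$ is K\"ahler exactly when $g$ is locally a Hessian.
Cheng-Yau prove that a special $M$ with a Hessian metric is finitely
covered by a Euclidean torus, whatever its dimension and holonomy may
be at the outset.

Loftin \cite{loftin} brought the main tool of non-K\"ahler geometry to
affine manifolds, by proving that stable flat bundles have
Hermitian-Einstein metrics. The aim, as explained in
\cite{biswas-loftin}, was to classify affine manifolds in the way that
Li-Yau-Zheng \cite{lyz} and Teleman \cite{teleman} classified the
surfaces of class VII$_0$ with $b_2=0$. The condition under which the
curvature arguments on surfaces extend to higher dimensions is due to
Jost-Yau \cite{jost-yau}: $g$ is \emph{astheno-K\"ahler} if
$\ddb\omega^{n-2}=0$. We carry out Loftin's program under a one-sided
form of this condition. Write
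\begin{equation}\label{hyp}
\ddb\omega^{n-2}\le0
\end{equation}
if $S\wedge\ddb\omega^{n-2}$ is a nonpositive multiple of $\omega^n$
for every positive semidefinite symmetric tensor
$S=S_{kl}\,dz^k\otimes d\bar z^l$. By a \emph{complete affine
nilmanifold} we mean the quotient by a lattice of a simply connected
nilpotent Lie group with a complete left-invariant affine structure.
The main result is

\begin{thm}\label{main-thm}
Let $M$ be a compact special affine manifold with a metric satisfying
(\ref{hyp}), for instance an astheno-K\"ahler metric. Then $M$ is
finitely covered by a complete affine nilmanifold. In particular, $M$
is complete and $\pi_1(M)$ is virtually nilpotent.
\end{thm}

The other standard weakening of the K\"ahler condition is
$\ddb\omega=0$. Such metrics are called \emph{pluriclosed}. For them
we do not assume that there is a parallel volume form.

\begin{thm}\label{skt-thm}
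Let $M$ be a compact affine manifold with a pluriclosed metric. Then
$\dev$ is a diffeomorphism onto a convex domain. If $M$ is complete,
then $|\det L(\gamma)|=1$ for all $\gamma\in\Gamma$, and $M$ is
finitely covered by a complete affine nilmanifold.
\end{thm}

Theorem \ref{main-thm} proves the implication ``special
$\Rightarrow$ complete'' and Auslander's conjecture for special
astheno-K\"ahler manifolds. Theorem \ref{skt-thm} proves the opposite
implication and Auslander's conjecture for pluriclosed manifolds, and
it extends Shima's convexity theorem \cite{shima} beyond Hessian
metrics. Both hold in all dimensions with no assumption on the
holonomy. In neither can ``nilpotent'' be improved to ``abelian.'' We
do not settle the conjectures in general: the metric hypotheses are
real restrictions once $n\ge3$.

Here is the idea of the proof of Theorem \ref{main-thm}.
Biswas-Loftin \cite{biswas-loftin} proved a Bogomolov inequality for
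semistable flat bundles, when the metric is both Gauduchon and
astheno-K\"ahler. We show that under (\ref{hyp}) the trace-free
curvature of a stable real flat bundle vanishes, and deduce that the
bundle is irreducible. This rests on the Bochner formula of Siu
\cite{siu} and Sampson \cite{sampson}, used as in \cite{jost-yau}.
Next, as in \cite{lyz,teleman}, we observe that certain nonsplit
extensions would be stable. They are reducible, so they cannot exist,
and we obtain a vanishing theorem for $H^1$. Unless every composition
factor of $TM$ has a parallel metric, the vanishing theorem produces
an invariant affine subspace, which is impossible on a special
manifold by an argument of Goldman-Hirsch \cite{goldman-hirsch}. We
then conclude with the following theorem of Fried. A linear group is
\emph{distal} if the orbit of each nonzero vector is bounded away from
the origin.

\begin{thm}\label{fried-thm}\cite{fried}
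A compact affine manifold has distal linear holonomy if and only if it
is finitely covered by a complete affine nilmanifold.
\end{thm}

If each composition factor of $L$ has an invariant inner product, then
$L(\Gamma)$ is distal, since the leading component of a vector in a
composition series has constant length along its orbit. This is the
form in which we use Theorem \ref{fried-thm}.

Section \ref{prelim-sec} collects what we need from \cite{loftin}.
Sections \ref{stable-sec} and \ref{van-sec} treat stable bundles and
the vanishing theorem, and Theorem \ref{main-thm} is proved in Section
\ref{tangent-sec}. In Section \ref{skt-sec} we prove Theorem
\ref{skt-thm} by a different method, realizing $\tilde M$ as a
spacelike submanifold of $V\oplus V^*$. For Hessian metrics this
picture is due to Hitchin \cite{hitchin}; the local geometry of
pluriclosed metrics on affine manifolds has been studied by Boucetta
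\cite{boucetta}. Section \ref{ex-sec} contains examples and an
application to compact complex threefolds.

\section{Integration and degrees}\label{prelim-sec}

Through Section \ref{tangent-sec}, $M$ is special and $g$ satisfies
(\ref{hyp}). We use affine coordinates in which
$\nu=dx^1\wedge\dots\wedge dx^n$, and the conventions of \cite{loftin}
for $(p,q)$ forms. Set $\partial_i=\partial/\partial x^i$ and
$\Delta=g^{ij}\partial_i\partial_j$. For a tensor $S_{kl}$ on $M$,
define a function on $M$ by
$$Q(S)=P^{ijkl}\,\partial_i\partial_jS_{kl},\qquad
P^{ijkl}=g^{ij}g^{kl}-g^{il}g^{jk}.$$
Note that $P^{ijkl}$ is skew in $i,k$ and skew in $j,l$.

\begin{lem}\label{int-lem}
If $S$ is symmetric and positive semidefinite, and $Q(S)\ge0$ on $M$,
then $Q(S)=0$.
\end{lem}

\begin{proof}
For $(1,1)$ forms $a$ and $b$, a computation at a point where
$g_{ij}=\delta_{ij}$ gives
$$n(n-1)\,a\wedge b\wedge\omega^{n-2}
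=P^{ijkl}a_{ij}b_{kl}\,\omega^n.$$
Hence $Q(S)\,\omega^n=4n(n-1)\,\ddb S\wedge\omega^{n-2}$. Since $\nu$
is parallel, we may integrate by parts twice
\cite[Proposition 3]{loftin}, and by (\ref{hyp}),
$$\int_MQ(S)\,\frac{\omega^n}\nu
=4n(n-1)\int_M\frac{S\wedge\ddb\omega^{n-2}}\nu\le0.$$
The lemma follows.
\end{proof}

By \cite[Section 6]{loftin}, $g$ is conformal to a Gauduchon metric
$\tilde g=e^ug$. Let $dm$ be the positive volume form
$\frac1{4n}e^{(n-1)u}\omega^n/\nu$. The same section shows that a
smooth function on $M$ lies in the image of $\Delta$ if and only if
its integral against $dm$ is zero.

All our bundles are real. A flat bundle $E$ of rank $r$ is given by a
representation $\sigma$ of $\Gamma$ on $\re^r$, and its sections are
the maps $s\colon\tilde M\to\re^r$ with $s(\gamma
x)=\sigma(\gamma)s(x)$. A metric $h$ on $E$ is then a function on
$\tilde M$ with values in positive symmetric matrices. The degree and
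slope of $E$ with respect to $\tilde g$ are
$$\deg E=-\int_M\Delta\log\det h\;dm,\qquad \mu(E)=\frac{\deg E}r.$$
The degree is independent of $h$ and additive in exact sequences.
Since $\log\det(g_{ij})$ is a function on $M$,
\begin{equation}\label{deg-zero}
\deg TM=0.
\end{equation}
The bundle $E$ is \emph{stable} if $\mu(F)<\mu(E)$ for each flat
subbundle $F$ other than $0$ and $E$. In particular, irreducible flat
bundles are stable. Loftin's theorem gives a stable bundle a
Hermitian-Einstein metric with respect to $\tilde g$, and in terms of
$g$ this implies the following.

\begin{thm}\label{he-thm}\cite[Theorem 1 and Corollary 33]{loftin}
A stable flat real vector bundle has a metric $h$ for which
$g^{ij}\partial_j(h^{-1}\partial_ih)$ is a function times the
identity.
\end{thm}

We call a flat bundle $F$ \emph{conformal}, with \emph{dilation}
$\chi\in\Hom(\Gamma,\re)$, if $e^{-\chi}\sigma$ preserves an inner
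product $\langle\,,\rangle$ on $\re^r$. Choose a smooth function $f$
on $\tilde M$ with
\begin{equation}\label{f-def}
f(\gamma x)=f(x)+\chi(\gamma).
\end{equation}
Then $e^{-2f}\langle\,,\rangle$ is a metric on $F$, and so the slope
of $F$ is
\begin{equation}\label{slope}
\mu(\chi)=2\int_M\Delta f\,dm,
\end{equation}
a linear function of $\chi$. A conformal bundle is a direct sum of
irreducible conformal bundles with the same dilation. If $F$ and $F'$
are conformal with dilations $\chi$ and $\chi'$, then $\Hom(F',F)$ is
conformal with dilation $\chi-\chi'$.

\section{Stable bundles}\label{stable-sec}

We begin with the affine form of the Siu-Sampson formula. Let $h$ be a
local function with values in positive symmetric matrices, and define
$$\theta_i=h^{-1}\partial_ih,\qquad
B_{ij}=h^{-1}\partial_i\partial_jh
-\tfrac12(\theta_i\theta_j+\theta_j\theta_i),\qquad
\tau=g^{ij}B_{ij}.$$
These matrices are self-adjoint with respect to $h$, the matrices
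$C_{ij}=\frac12[\theta_i,\theta_j]$ are skew-adjoint, and
\begin{equation}\label{dtheta}
\partial_j\theta_i=B_{ij}+C_{ij},\qquad
g^{ij}\partial_j\theta_i=\tau.
\end{equation}

\begin{lem}\label{bochner}
For $S_{kl}=\tr(\theta_k\theta_l)$, and with norms given by $g$ and
$h$,
$$Q(S)=|B|^2+|C|^2-|\tau|^2.$$
\end{lem}

\begin{proof}
The operators $\nabla_i=\partial_i+\frac12\ad\theta_i$ on
matrix-valued functions are compatible with the trace form. By
(\ref{dtheta}), $\nabla_j\theta_i=B_{ij}$ and
$\partial_i\theta_k-\partial_k\theta_i=-[\theta_i,\theta_k]$. Thus
$[\nabla_i,\nabla_k]=-\frac14\ad[\theta_i,\theta_k]$. Work at a point
where $g_{ij}=\delta_{ij}$, and sum over $i$ and $k$. Then
\begin{align*}
\partial_i\partial_iS_{kk}&=2|B|^2+2\tr(\theta_k\nabla_iB_{ik}),\\
\partial_i\partial_kS_{ki}&=|B|^2+|\tau|^2
+\tr(\theta_k\nabla_iB_{ik})+\tr(\theta_k\nabla_kB_{ii}).
\end{align*}
The difference of the left-hand sides is $Q(S)$. Finally,
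$$\tr\big(\theta_k(\nabla_iB_{ik}-\nabla_kB_{ii})\big)
=\tr\big(\theta_k[\nabla_i,\nabla_k]\theta_i\big)
=-\tfrac14\tr\big([\theta_i,\theta_k]^2\big),$$
which is $|C|^2$.
\end{proof}

\begin{prop}\label{stable-prop}
Every stable flat bundle $E$ over $M$ is irreducible, and its pullback
to some finite cover of $M$ is a direct sum of conformal bundles.
\end{prop}

\begin{proof}
Let $h$ be the metric given by Theorem \ref{he-thm}, and apply Lemma
\ref{bochner} to $\hat h=(\det h)^{-1/r}h$. The form
$\theta=\theta_i\,dx^i$ is the trace-free part of $h^{-1}dh$. So it is
an $\End E$-valued one-form on $M$, and $\tau=0$ by (\ref{dtheta}).
The tensor $S$ is therefore defined on $M$. It is positive
semidefinite, and $Q(S)=|B|^2+|C|^2$. Lemma \ref{int-lem} gives
$B=C=0$.

By (\ref{dtheta}), in the coordinates $\dev$ on $\tilde M$ the
$\theta_i$ are constant commuting matrices. They are self-adjoint, so
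$\re^r$ is the direct sum of finitely many joint eigenspaces
$E_\lambda$, $\lambda\in V^*$. Since
$\theta(L(\gamma)v)=\sigma(\gamma)\theta(v)\sigma(\gamma)^{-1}$, the
group $\Gamma$ permutes the $E_\lambda$, and a subgroup $\Gamma_0$ of
finite index preserves each of them. The equation $\partial_i\hat
h=\hat h\theta_i$ shows that the restriction of $\hat h$ to
$E_\lambda$ is $e^{\lambda\circ\dev}$ times a constant inner product.
So the conformal class of $h$ on $E_\lambda$ is constant, and
$\Gamma_0$ acts on $E_\lambda$ by similarities. This is the second
assertion.

In particular $\sigma|_{\Gamma_0}$ is completely reducible. By
averaging projections over $\Gamma/\Gamma_0$, so is $\sigma$. A stable
bundle is not a direct sum of two nonzero flat subbundles, because
they cannot both have smaller slope. Hence $E$ is irreducible.
\end{proof}

\section{A vanishing theorem}\label{van-sec}

Recall that $H^1(M,F)$ is the space of closed $F$-valued one-forms
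modulo exact ones, and that $H^1(M,\Hom(F',F))$ classifies the
extensions of flat bundles $0\to F\to E\to F'\to0$.

\begin{prop}\label{van-prop}
Let $F$ be a conformal bundle whose dilation satisfies $\chi\ne0$ and
$\mu(\chi)\le0$. Then $H^1(M,F)=0$.
\end{prop}

\begin{proof}
We may assume that $F$ is irreducible, of rank $r$.

Case 1: $\mu(\chi)<0$. A nonzero class gives a nonsplit extension
$0\to F\to E\to\re\to0$. A flat subbundle of $E$ either contains $F$
or meets it trivially, and a nonzero subbundle meeting $F$ trivially
would split the extension. So $F$ is the only flat subbundle other
than $0$ and $E$. Since
$$\mu(F)<\frac r{r+1}\,\mu(F)=\mu(E),$$
the reducible bundle $E$ is stable. This contradicts Proposition
\ref{stable-prop}.

Case 2: $\mu(\chi)=0$. By (\ref{slope}), we may add a function on $M$
to the function $f$ of (\ref{f-def}) so that $\Delta f=0$. Lemma
\ref{bochner} for the $1\times1$ matrix $h=e^f$ gives $Q(df\otimes
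df)=|Ddf|^2$. By Lemma \ref{int-lem}, $\eta=df$ is a parallel one-form
on $M$. It is nowhere zero, since $\chi\ne0$.

Consider the operator
$\mathcal Ls=\Delta s-2g^{ij}\eta_i\partial_js$ on sections of $F$. It
is elliptic with scalar principal symbol, and so has index zero. If
$\mathcal Ls=0$, then $v=e^{-f}s$ satisfies $\Delta v=|\eta|^2v$. The
function $|v|^2=\langle v,v\rangle$ is defined on $M$, and
$$\Delta|v|^2=2|dv|^2+2|\eta|^2|v|^2.$$
Integrating against $dm$ gives $v=0$. Thus $\mathcal L$ is invertible.

Now let $\beta=\beta_j\,dx^j$ be a closed $F$-valued one-form, and put
$$A_{ij}=\partial_i\beta_j-2\eta_i\beta_j.$$
Since $\mathcal L$ is onto, we may change $\beta$ by an exact form so
that $g^{ij}A_{ij}=0$. We will show that then $\beta=0$. The tensor
$S_{kl}=e^{-2f}\langle\beta_k,\beta_l\rangle$ on $M$ is positive
semidefinite, and
$$\partial_i\partial_jS_{kl}=e^{-2f}\langle A_{jk},A_{il}\rangle
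+e^{-2f}\langle\partial_iA_{jk},\beta_l\rangle
+\partial_i\big(e^{-2f}\langle\beta_k,\partial_j\beta_l\rangle\big).$$
Because $\beta$ is closed, the last term is symmetric in $j,l$, and
$\partial_iA_{jk}=\partial_j\partial_i\beta_k
-2\eta_j\partial_i\beta_k$ is symmetric in $i,k$. So only the first
term survives contraction with $P^{ijkl}$, and
$$Q(S)=e^{-2f}\big(|A|^2-|g^{ij}A_{ij}|^2\big)=e^{-2f}|A|^2.$$
Lemma \ref{int-lem} gives $\partial_i\beta_j=2\eta_i\beta_j$. The
left-hand side is symmetric in $i,j$, so $\beta_j=\eta_jw$ for a
section $w$ of $F$, and $dw=2\eta\,w$. The function
$\psi=e^{-2f}|w|^2$ on $M$ therefore satisfies $d\psi=2\psi\eta$. At a
maximum point this forces $\psi=0$. Hence $\beta=0$.
\end{proof}

\section{The tangent bundle}\label{tangent-sec}

The next lemma is the theorem of Goldman-Hirsch \cite{goldman-hirsch}
that the holonomy of a compact special affine manifold preserves no
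proper affine subspace. We include a short proof.

\begin{lem}\label{gh-lem}
If $F$ is a nonzero flat quotient of $TM$, then $H^1(M,F)\ne0$.
\end{lem}

\begin{proof}
The projection $\beta\colon TM\to F$ is a parallel $F$-valued
one-form, and it is closed because $D$ has no torsion. Suppose that
$\beta=ds$, and choose a vector field $X$ with $\beta(X)=s$. Then
$\beta\circ DX=\beta$, and so $\det(I-DX)=0$ everywhere.

Regard $X$ as a $V$-valued function on $\tilde M$, and let
$\Phi_t=\dev-tX$. These maps are equivariant, so that
$\Phi_t^*\nu=\det(I-tDX)\,\nu$ and
$\xi_t=\nu(X,d\Phi_t(\cdot),\dots,d\Phi_t(\cdot))$ are forms on $M$.
Cartan's formula gives $\frac d{dt}\Phi_t^*\nu=-d\xi_t$. By Stokes'
Theorem, $\int_M\det(I-DX)\,\nu=\int_M\nu\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
We are free to replace $M$ by a finite cover. The composition factors
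of $TM$ are irreducible, and so stable. By Proposition
\ref{stable-prop}, we may therefore assume that all composition
factors of $TM$ are conformal. By Theorem \ref{fried-thm}, it suffices
to show that their dilations are zero.

Suppose not. Then one of these dilations, $\chi$, satisfies
\begin{equation}\label{chi-choice}
\chi\ne0,\qquad\mu(\chi)\le0,\qquad
\mu(\chi)\le\mu(\chi')\ \mbox{ for each dilation }\chi'.
\end{equation}
Indeed, if some factor has negative slope, take one of least slope.
Otherwise all slopes vanish by (\ref{deg-zero}), and any nonzero
dilation will do.

Among all composition series $0=T_0\subset\dots\subset T_p=TM$ and all
indices $a$ for which $F=T_a/T_{a-1}$ has dilation $\chi$, make a
choice with $a$ as large as possible. If $a<p$, then $F'=T_{a+1}/T_a$
has a dilation $\chi'\ne\chi$. By (\ref{chi-choice}), Proposition
\ref{van-prop} applies to $\Hom(F',F)$, and so
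$T_{a+1}/T_{a-1}\cong F\oplus F'$. We can then exchange these two
factors, contrary to the choice of $a$.

Thus $F$ is a quotient of $TM$. But $H^1(M,F)=0$ by (\ref{chi-choice})
and Proposition \ref{van-prop}, and this contradicts Lemma
\ref{gh-lem}.
\end{proof}

\section{Pluriclosed metrics}\label{skt-sec}

In this section $M$ need not be special, and $g$ is pluriclosed. In
affine coordinates this means
\begin{equation}\label{sv}
\partial_i\partial_jg_{kl}-\partial_k\partial_jg_{il}
-\partial_i\partial_lg_{kj}+\partial_k\partial_lg_{ij}=0,
\end{equation}
which is Saint-Venant's compatibility condition from linear
elasticity. Let $W=V\oplus V^*$, with projection $p\colon W\to V$ and
with the forms
$$q(v,\xi)=\xi(v),\qquad
\langle(v,\xi),(v',\xi')\rangle=\xi(v')+\xi'(v).$$

\begin{lem}\label{psi-lem}
There is a map $\alpha\colon\tilde M\to V^*$ with
$\partial_i\alpha_k+\partial_k\alpha_i=2g_{ik}$. The map
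$\Psi=(\dev,\alpha)\colon\tilde M\to W$ has the following properties.
\begin{enumerate}
\item If $x$ and $y$ are joined by a $D$-geodesic of $g$-length
$\ell$, then $q(\Psi y-\Psi x)\ge\ell^2$.
\item If $q(w)=0$ and $\langle w,\Psi\rangle$ is constant, then $w=0$.
\item For each $\gamma\in\Gamma$, $\Psi\circ\gamma=A\Psi+b$, where
$b\in W$ and $A$ is a linear map preserving $q$ with
$pA=L(\gamma)p$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{sv}), the one-forms
$(\partial_ig_{kl}-\partial_kg_{il})\,dx^l$ on $\tilde M$ are closed.
Write them as $da_{ik}$, with $a_{ik}=-a_{ki}$. Then
$\partial_l(g_{ik}+a_{ik})$ is symmetric in $i,l$, and so there are
functions $\alpha_k$ with $\partial_i\alpha_k=g_{ik}+a_{ik}$.

The derivative of $\alpha(v)$ in the direction $v\in V$ is $g(v,v)$.
So for a geodesic on $[0,1]$ from $x$ to $y$ with velocity $v$,
$$q(\Psi y-\Psi x)=\int_0^1g(v,v)\,dt\ge\ell^2.$$
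If $w=(v,\xi)$, the derivative of
$\langle w,\Psi\rangle=\alpha(v)+\xi\circ\dev$ in the direction $v$ is
$g(v,v)+q(w)$. Under the hypotheses of (2), this gives $v=0$, and then
$\xi=0$.

For (3), put $L=L(\gamma)$. The one-form $\gamma^*\alpha-\alpha$ has
skew first derivatives, and so its second derivatives vanish. Thus it
equals $\kappa\circ\dev$ plus a constant, for a skew map
$\kappa\colon V\to V^*$. We may take
$A(v,\xi)=(Lv,(\xi+\kappa v)\circ L^{-1})$.
\end{proof}

\begin{prop}\label{convex-prop}
Any two points of $\tilde M$ are joined by a $D$-geodesic. Hence
$\dev$ is a diffeomorphism onto a convex domain.
\end{prop}

\begin{proof}
Fix $x\in\tilde M$, and let $\exp$ be the exponential map of $D$ at
$x$. Since $\dev(\exp v)=\dev x+v$, the image of $\exp$ is open.
Suppose $\exp v_m\to y$. Then $v_m\to v=\dev y-\dev x$. By Lemma
\ref{psi-lem}(1), the geodesics $\exp(tv_m)$, $0\le t\le1$, have
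bounded length. As $(\tilde M,g)$ is a complete Riemannian manifold,
they lie in a compact set. So does $\exp(tv)$, for those $t\in[0,1]$
for which it is defined. This is an integral curve of the vector field
on $\tilde M$ with constant components $v$, and it cannot cease to
exist while it stays in a compact set. Hence $\exp v$ is defined and
equals $y$. The image of $\exp$ is therefore closed, and is all of
$\tilde M$.
\end{proof}

\begin{prop}\label{eigen-prop}
If $M$ is complete, then all eigenvalues of each $L(\gamma)$ have
modulus one.
\end{prop}

\begin{proof}
Suppose this fails for $\gamma$, and let $A$ and $b$ be as in Lemma
\ref{psi-lem}(3). Split $W=W_+\oplus W_0\oplus W_-$ according as the
eigenvalues of $A$ have modulus greater than, equal to, or less than
one. Since $A$ is orthogonal, $W_+$ and $W_-$ are isotropic, dual to
each other, and orthogonal to $W_0$. They are nonzero by assumption.
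Now $I-A$ is invertible on $W_1=W_+\oplus W_-$. So after adding a
constant to $\Psi$, we may assume that $b\in W_0$. The map $p\Psi$ is
still onto $V$.

Write $\Psi=\Psi_0+\Psi_1$ according to $W=W_0\oplus W_1$. By Lemma
\ref{psi-lem}(1), for all $x,y\in\tilde M$,
\begin{align*}
0&\le q\big(\Psi(\gamma^my)-\Psi x\big)\\
&=q\big(\Psi_0(\gamma^my)-\Psi_0x\big)+q(\Psi_1y)+q(\Psi_1x)
-\langle A^m\Psi_1y,\Psi_1x\rangle.
\end{align*}
The first term grows at most polynomially in $m$, while $\|A^m\|$
grows exponentially. Let $N\ne0$ be the limit of a subsequence of
$A^m/\|A^m\|$ as $m\to\infty$. It vanishes on $W_0\oplus W_-$ and has
image in $W_+$, and
\begin{equation}\label{sign}
\langle N\Psi y,\Psi x\rangle\le0\qquad\mbox{for all }x,y.
\end{equation}

Given $y$, choose $y'$ with $p\Psi y'=-p\Psi y$. Since $N$ preserves
$\ker p$, we have $N\Psi y+N\Psi y'=(0,\xi)$ for some $\xi\in V^*$. By
(\ref{sign}), $\xi(p\Psi x)\le0$ for all $x$, and so $\xi=0$. Thus the
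nonpositive functions $\langle N\Psi y,\Psi\rangle$ and
$\langle N\Psi y',\Psi\rangle$ have sum zero, and equality always
holds in (\ref{sign}). Since $W_+$ is isotropic, Lemma
\ref{psi-lem}(2) gives $N\Psi y=0$ for all $y$.

The adjoint $N^*$ is a limit of $A^{-m}/\|A^m\|$, and so has image in
the isotropic space $W_-$. For each $w\in W$ we have just shown that
$\langle N^*w,\Psi\rangle=0$. Lemma \ref{psi-lem}(2) now gives
$N^*=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{skt-thm}]
Convexity and the assertion on determinants follow from Propositions
\ref{convex-prop} and \ref{eigen-prop}. It remains to pass from
eigenvalues to distality, which is a result of Conze-Guivarc'h
\cite{conze-guivarch}. Let $G$ be the image of $\Gamma$ in a
composition factor of $L$. The span of $G$ is a semisimple algebra, on
which the trace form is nondegenerate. If $g_a\in G$ form a basis of
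this algebra, the functions $g\mapsto\tr(gg_a)$ are linear coordinates
on it, and they are bounded on $G$ by Proposition \ref{eigen-prop}. So
$G$ is bounded, and preserves an inner product. Theorem
\ref{fried-thm} applies.
\end{proof}

\begin{rem}
Jo-Kim \cite{jo-kim} prove that a compact convex special affine
manifold of dimension at most five is complete. In these dimensions,
therefore, the conclusion of Theorem \ref{main-thm} holds for special
pluriclosed manifolds as well.
\end{rem}

\section{Examples}\label{ex-sec}

We first show that the conclusion of Cheng-Yau's theorem can fail
under our hypotheses. Let $c$ be a bilinear form on $\re^{n-1}$ with
integer matrix. The maps
$$(x,t)\mapsto\big(x+a,\;t+c(a,x)+s\big),\qquad
a\in\ze^{n-1},\ s\in\ze,$$
form a group whose quotient is a compact complete special affine
manifold. Put $u_j=\sum_ix^ic_{ij}$. The metric
$$g=|dx|^2+\Big(dt-\sum_ju_j\,dx^j\Big)^2$$
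is invariant and has determinant one. For $i,j<n$, its inverse has
entries $g^{ij}=\delta_{ij}$, $g^{in}=u_i$ and $g^{nn}=1+|u|^2$.

By the proof of Lemma \ref{int-lem}, $S\wedge\ddb\omega^{n-2}$ is a
positive constant times
$S_{kl}\,\partial_i\partial_jP^{ijkl}\,\omega^n$. The only component
which can be nonzero is
$$\partial_i\partial_jP^{ijnn}
=2\sum_{i,j}c_{ij}^2-(\tr c)^2-\tr(c^2).$$
So (\ref{hyp}) holds exactly when this number is nonpositive, and $g$
is astheno-K\"ahler when it vanishes. For $n\ge3$, take
$c_{11}=c_{12}=c_{22}=1$ and all other entries zero. Then $g$ is
astheno-K\"ahler. It is also pluriclosed, since the two conditions
agree for $n=3$, and for larger $n$ we have the product of that
example with a flat torus. The fundamental group is the product of the
integral Heisenberg group with $\ze^{n-3}$, which is not virtually
abelian.

The remaining hypotheses are also needed. The quotient of the future
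cone in Minkowski space by a torsion-free cocompact hyperbolic lattice
and a homothety has a Hessian metric. It is incomplete, and for
$n\ge3$ its fundamental group is not virtually solvable. So we cannot
omit the parallel volume form in Theorem \ref{main-thm}, nor
completeness in the second half of Theorem \ref{skt-thm}. The mapping
torus of a hyperbolic element of $\mathbf{SL}(2,\ze)$ is complete and
special, and so has Gauduchon metrics. Its fundamental group is not
virtually nilpotent. Thus $\omega^{n-2}$ cannot be replaced by
$\omega^{n-1}$ in Theorem \ref{main-thm}.

Finally, suppose that $n=3$ and $L(\Gamma)\subset\mathbf{SL}(3,\ze)$.
Then $TM$ contains a parallel bundle of lattices $\Lambda$, and
$Y=TM/\Lambda$ is a compact complex threefold with trivial canonical
bundle. These are the semi-flat manifolds of mirror symmetry.

\begin{cor}
If $Y$ admits a pluriclosed Hermitian metric, then $M$ is finitely
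covered by a complete affine nilmanifold.
\end{cor}

\begin{proof}
Average the coefficients of the metric over the torus fibers. The
result is a positive Hermitian tensor on $M$ which satisfies
(\ref{sv}). This equation has real coefficients, so the real part is a
pluriclosed Riemannian metric on $M$. Since $n=3$, it is
astheno-K\"ahler, and Theorem \ref{main-thm} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ams} H.~Abels, G.~A. Margulis and G.~A. Soifer. The Auslander
conjecture for dimension less than 7. arXiv:2011.12788.

\bibitem{biswas-loftin} I.~Biswas and J.~Loftin. Hermitian-Einstein
connections on principal bundles over flat affine manifolds.
\emph{Internat. J. Math.} 23 (2012). arXiv:1109.5808.

\bibitem{boucetta} M.~Boucetta. On the Hermitian structures of the
sequence of tangent bundles of an affine manifold endowed with a
Riemannian metric. arXiv:2106.12246.

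\bibitem{carriere} Y.~Carri\`ere. Autour de la conjecture de L. Markus
sur les vari\'et\'es affines. \emph{Invent. Math.} 95 (1989),
615--628.

\bibitem{cheng-yau} S.-Y. Cheng and S.-T. Yau. The real
Monge-Amp\`ere equation and affine flat structures. In
\emph{Proceedings of the 1980 Beijing Symposium on Differential
Geometry and Differential Equations}, 339--370. Science Press, 1982.

\bibitem{conze-guivarch} J.-P. Conze and Y.~Guivarc'h. Remarques sur
la distalit\'e dans les espaces vectoriels. \emph{C. R. Acad. Sci.
Paris S\'er. A} 278 (1974), 1083--1086.

\bibitem{dgh} F.~Diaf, B.~Galiay and M.~Hanounah. On divisible domains
of the flat affine space with parallel volume. arXiv:2611.19331.

\bibitem{fried} D.~Fried. Distality, completeness, and affine
structures. \emph{J. Differential Geom.} 24 (1986), 265--273.

\bibitem{fgh} D.~Fried, W.~Goldman and M.~W. Hirsch. Affine manifolds
with nilpotent holonomy. \emph{Comment. Math. Helv.} 56 (1981),
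487--523.

\bibitem{goldman-hirsch} W.~Goldman and M.~W. Hirsch. The radiance
obstruction and parallel forms on affine manifolds. \emph{Trans. Amer.
Math. Soc.} 286 (1984), 629--649.

\bibitem{hitchin} N.~J. Hitchin. The moduli space of special
Lagrangian submanifolds. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}
25 (1997), 503--515.

\bibitem{jo-kim} K.~Jo and I.~Kim. On the Markus conjecture in convex
case. \emph{Ann. Global Anal. Geom.} 60 (2021).

\bibitem{jost-yau} J.~Jost and S.-T. Yau. A nonlinear elliptic system
for maps from Hermitian to Riemannian manifolds and rigidity theorems
in Hermitian geometry. \emph{Acta Math.} 170 (1993), 221--254.

\bibitem{lyz} J.~Li, S.-T. Yau and F.~Zheng. On projectively flat
Hermitian manifolds. \emph{Comm. Anal. Geom.} 2 (1994), 103--109.

\bibitem{loftin} J.~Loftin. Affine Hermitian-Einstein metrics.
\emph{Asian J. Math.} 13 (2009), 101--130. arXiv:0711.0977.

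\bibitem{sampson} J.~H. Sampson. Applications of harmonic maps to
K\"ahler geometry. \emph{Contemp. Math.} 49 (1986), 125--134.

\bibitem{shima} H.~Shima. Hessian manifolds and convexity. In
\emph{Manifolds and Lie Groups}, Progr. Math. 14, 385--392.
Birkh\"auser, 1981.

\bibitem{siu} Y.-T. Siu. The complex-analyticity of harmonic maps and
the strong rigidity of compact K\"ahler manifolds. \emph{Ann. of
Math.} 112 (1980), 73--111.

\bibitem{teleman} A.~Teleman. Projectively flat surfaces and
Bogomolov's theorem on class VII$_0$ surfaces. \emph{Internat. J.
Math.} 5 (1994), 253--264.

\end{thebibliography}

\end{document}
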